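# Almost-Sure Termination of Asynchronous Round-Based Distributed Algorithms against Strong Adversaries

Claude

*Autonomous unpublished manuscript*

## Abstract

Model checking of round-based distributed algorithms relies on reordering executions so that all processes go through the rounds together. For randomized algorithms, this reordering is known to be valid against weak adversaries. We settle the case of the strong adversary, which sees every coin as soon as it is tossed. We show that almost-sure termination is undecidable already for two processes, so there is no effective reduction to finite Markov decision processes (MDPs). We then give a finite characterization: an instance terminates almost surely if and only if, for some $K$, the coins can win a finite game played on $K$ consecutive rounds. The fixed-instance problem is therefore $\Sigma^0_1$-complete, the parameterized problem is $\Pi^0_2$-complete, and almost-sure termination always comes with an exponential tail bound. For algorithms that use a common coin, we construct a finite MDP that preserves the exact worst-case probability of termination, and we prove that the fixed-instance problem is TOWER-complete.

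## 1 Introduction

Deterministic processes cannot solve consensus in an asynchronous network if one of them may crash [13]. Randomized algorithms avoid this obstacle by repeating a round until the coins are favorable. In the algorithms of Ben-Or [3] and Bracha [7], each process tosses its own *local coins*. In that of Rabin [19] and its many descendants, all processes consult one *common coin* per round. In both families, the standard requirement is termination with probability one against a *strong adversary*: a scheduler that knows the entire past, but not the outcomes of future tosses.

Bertrand, Ghorpade and Rubin [4] recently introduced a template formalism for asynchronous round-based algorithms. For a fixed number of processes, they reduce the usual correctness properties to finite-state model checking, although the number of rounds is unbounded. They replace coins by nondeterminism, so their method cannot prove termination of the consensus algorithms they study. The first problem they leave open is to extend the reduction to almost-sure termination. They point out that it is unclear how to obtain a finite MDP even for a single instance.

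The difficulty is that an adversary can let some processes run far ahead, observe their coins, and use this knowledge to schedule the others. Sorting the execution by rounds takes this knowledge away. We resolve the problem with three results.

1. **With local coins, no such reduction exists.** Almost-sure termination is undecidable for every fixed number $n\ge2$ of processes (Thm. 3). This holds even for algorithms that terminate almost surely whenever the active processes stay within a bounded number of rounds of each other.
2. **Every terminating instance has a finite certificate.** An instance terminates almost surely iff one of a sequence of finite, non-probabilistic *window games* is won by the player who controls the coins (Thm. 8). This also gives a sound method for parameterized verification by safety checking of finite-counter systems (Cor. 10).
3. **With a common coin, the reduction exists.** One can compute a finite MDP with the same worst-case termination probability (Thm. 14). The construction is non-elementary, and so is the complexity of the problem (Thm. 15).

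**Brief Overview.** § 2 adds coins to the templates of [4], states the verification problems, and proves undecidability. The idea is that two coin-tossing processes can force the adversary to carry information between them, so that the adversary acts as an extra channel. § 3.1 gives two steps that lead to window games. § 3.2 gives two further steps that lead to a finite MDP for common coins. § 4 proves the matching lower bound, and § 5 concludes.

**Related Work.** Reordering by rounds goes back to communication-closed layers [11]. Bertrand, Konnov, Lazić and Widder [5] verify almost-sure termination of probabilistic threshold automata under *round-rigid* adversaries, which finish one round before starting the next. Bertrand, Lazić and Widder [6] show that round-rigid adversaries account for all *weak* adversaries, which cannot observe the coins. Our Thm. 3 shows that for strong adversaries no bound on the distance between rounds suffices. For common coins, Gao, Zhan, Wu and Zhang [14] check sufficient conditions for termination on a single round. Their conditions are parameterized and implemented, whereas Thm. 14 is an exact reduction for fixed instances.

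For finite-state programs, almost-sure termination is decidable and does not depend on the coin biases [15]. Treating the coins as a player is the idea behind the scheduler-luck games of Dolev, Israeli and Moran [10]. It also underlies methods for parameterized systems whose instances are finite [12, 18]. Aguilera and Toueg [1] prove by hand that Ben-Or's algorithm terminates against a strong adversary, by prescribing favorable coin values over consecutive rounds. Thm. 8 shows that every terminating instance has a proof of this kind, although its state space is infinite.

The adversary's knowledge of later rounds resembles lookahead in delay games, where bounded lookahead suffices for $\omega$-regular objectives [17]. Our undecidability proof enforces a faithful simulation by threats, in the spirit of Defender's forcing [16]. The TOWER lower bound uses Stockmeyer's nested counters [21].

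## 2 Modeling Randomized Round-Based Distributed Algorithms

### 2.1 Randomized Process Templates

We use the templates of [4] and change only the targets of rules.

**Definition 1 (Randomized templates).** A *template* $\mathcal T$ consists of:

- a finite set $\mathsf P$ of parameters, including the number $n$ of processes, and a linear-arithmetic resilience condition $\mathsf{rc}$ on them;
- a finite set $\mathcal L$ of locations, with initial locations $\mathcal I\subseteq\mathcal L$;
- a finite set $\mathcal M$ of message types and a map $\mathsf{Bcast}:\mathcal L\to\mathcal M\cup\{\bot\}$;
- a finite set $V$ of common-coin values, with a rational distribution;
- a finite set of rules. Each rule has a source location, a *type* in $\{0,\dots,b\}$, a linear-arithmetic guard over $\mathcal M\cup\mathsf P$, and a target. The target of a *local rule* is a rational distribution on $\mathcal L$. The target of a *common-coin rule* is a map $V\to\mathcal L$.

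Reading a rule as an edge to each of its possible targets, we impose the conditions of [4]:

1. The type-0 edges form an acyclic graph.
2. No type-0 edge enters $\mathcal I$.
3. If the source of $\rho'$ is reachable by type-0 edges from a target of a type-0 rule $\rho$, then the guard of $\rho'$ is monotone in the message variables of the guard of $\rho$.

An *instance* is a pair $(\mathcal T,\nu)$ with $\nu\models\mathsf{rc}$. We write $n$ for $\nu(n)$. Initially, all processes are in initial locations of round 0 and nothing has been sent. There are two kinds of actions.

In a *receipt*, a process obtains a broadcast message that it has not yet received. In an *update*, a process in round $r$ applies a rule that leaves its location and whose guard holds for its counts of received messages tagged $r$. It moves to a target $\ell$ in round $r+\mathsf{type}$ and broadcasts $\mathsf{Bcast}(\ell)$, unless this is $\bot$, tagged with that round.

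A local rule samples $\ell$ afresh. A common-coin rule determines $\ell$ from the coin of round $r$. This coin is drawn at the first application of such a rule in round $r$ and is fixed afterwards. A *toss* is an update that draws from a distribution with more than one possible value.

An instance has *ordered coins* if, in every execution, the rounds of the successive tosses are nondecreasing. A *common-coin template* has $b=1$ and only deterministic local rules, and it lets no process leave a round without applying a common-coin rule in it. Its instances have ordered coins, since the coin of round $r$ is drawn before anyone enters round $r+1$. Instances in which only one process ever tosses have ordered coins as well.

### 2.2 Adversaries and Almost-Sure Termination

An *adversary* $\sigma$ selects the initial configuration and, after each finite history, selects an enabled action or stops. A crashed process is one that is no longer selected. We define

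$$\mathsf{NT}(\mathcal T,\nu)=\sup_\sigma\ \Pr\nolimits_\sigma(\text{the execution is infinite}).$$

The instance *terminates almost surely* if $\mathsf{NT}(\mathcal T,\nu)=0$. Randomized adversaries are mixtures of deterministic ones and give the same value. Each round admits only boundedly many actions, so an execution is infinite iff it reaches arbitrarily high rounds.

As in [4], processes halt when they decide. The only other way for a correct process not to decide is to be blocked at the end of a finite execution. Some adversary achieves this with positive probability iff such an execution exists. This is a non-probabilistic question, and we leave it aside.

An adversary is *$D$-bounded* if it never performs an update more than $D$ rounds below the highest occupied round. Round-rigid adversaries [5] and the semi-synchronous schedules of [4] are bounded. An adversary is *fair* if, in all its executions, every message reaches every process and no process stays enabled forever without moving. Requiring fairness does not change our problem, by the following lemma, proved in App. A.

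**Lemma 2.** *If $\mathsf{NT}(\mathcal T,\nu)>0$, then some fair adversary produces an infinite execution with positive probability.*

### 2.3 Verification Problems

- **P1 Fixed-instance termination.** Given $\mathcal T$ and $\nu$, does $(\mathcal T,\nu)$ terminate almost surely?
- **P2 Parameterized termination.** Given $\mathcal T$, do all its instances terminate almost surely?
- **P3 Common-coin termination.** This is P1 restricted to common-coin templates.

| Problem | Complexity | Reduced problem | Ref. |
|---|---|---|---|
| P1 | $\Sigma^0_1$-complete, for each $n\ge2$ | some window game is won | Thms. 3, 8 |
| P2 | $\Pi^0_2$-complete | the same, for every valuation | Thms. 3, 8 |
| P3 | TOWER-complete | termination of a finite MDP | Thms. 14, 15 |

**Theorem 3.** *P1 is $\Sigma^0_1$-hard for every fixed $n\ge2$, and P2 is $\Pi^0_2$-hard. This holds for templates with $b=1$, unbiased local coins and monotone guards, in which every round change waits for $n-t$ messages, where $t\ge1$. Moreover, the templates can be chosen to terminate almost surely under every $D$-bounded adversary, for every $D$.*

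**Proof.** A *queue machine* $U$ has a finite state set $S\ni s_0,s_{\rm halt}$, an alphabet $\Sigma\ni a,\#$, and a function $\delta:(S\setminus\{s_{\rm halt}\})\times\Sigma\to S\times\Sigma^*$. Its run on input $k$ is defined by

$$(s_j,u_j)=\delta(s_{j-1},x_j),\qquad x_1x_2x_3\cdots=a^k\#\,u_1u_2\cdots.$$

It halts if some $s_j$ is $s_{\rm halt}$. Queue machines effectively simulate Turing machines (see [8]). Hence halting is $\Sigma^0_1$-hard, even for machines that ignore their input, and halting on all inputs is $\Pi^0_2$-hard.

We may assume that every output word has length at least two. To achieve this, pad outputs with a new symbol $\bullet$ and set $\delta(s,\bullet)=(s,\bullet\bullet)$. Then

$$|a^k\#\,u_1\cdots u_{j-1}|\ \ge\ 2j-1\ \ge\ j. \tag{1}$$

We construct a template $\mathcal T_U$ with the following properties for all $n\ge2$ and $t\ge1$. They imply the theorem.

- (a) If $U$ diverges on some $k\le n-2$, then under some fair adversary every execution is infinite.
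- (b) If $U$ halts on all $k\le n-2$, the instance terminates almost surely.
- (c) Under every $D$-bounded adversary, the execution is almost surely finite.

*Construction.* In every round, each process first broadcasts `here`, and it leaves the round only after receiving $n-t$ such messages. Each process may decide and halt at any moment, so none is ever blocked.

In round 0, each process chooses a role and broadcasts it. It proceeds after receiving at least one `writer` message, one `reader` message and $n-2$ `helper` messages. Thus, if anyone proceeds, there is exactly one writer and exactly one reader.

From round 1 on, the processes run the programs below. Here `put(y)` means "broadcast `sym(y)`, then go to the next round". Each `wait` asks for one message of the current round.

```
Writer
W1  zero or more times: { wait for tok; put(a) }
W2  put(#); s := s0; p := 0
W3  either  record := (answer, p); goto W4
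    or, if s ≠ s_halt, guess g in Σ and then toss:
        heads: record := (challenge, p, g); goto W4
        tails: (s,u) := δ(s,g); p := 1-p; put each letter of u; goto W3
W4  broadcast stop(record); wait for again; next round; goto W1

Reader
R1  p := 0
R2  wait for some sym(y);
    either  record := (answer, p, y); goto R3
    or toss:
        heads: record := (challenge, p); goto R3
        tails: p := 1-p; next round; goto R2
R3  either  wait for some sym(y); next round; goto R3
    or      wait for some stop(w) such that w matches record;
            broadcast again; next round; goto R1

Helper
H1  fresh := true
H2  if fresh, optionally: { broadcast tok; fresh := false };
    either  wait for some sym(y); next round; goto H2
    or      wait for again; next round; goto H1
```

The matching pairs of records are exactly the following, for $p\in\{0,1\}$ and $g\in\Sigma$.

| Writer | Reader |
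|---|---|
| (challenge, $p$, $g$) | (answer, $p$, $g$) |
| (answer, $p$) | (challenge, $1-p$) |

All variables have finite range, every loop contains a round change, and all guards are lower bounds on message counts. Taking control points together with variable values as locations, with a separate initial location, gives a template.

An *attempt* consists of the rounds from one start of the writer at W1 up to its next execution of W4. It *succeeds* if `again` is broadcast in its last round. The writer sends one `stop` and no `sym` in that round. It sends one `sym` and no `stop` in each earlier round of the attempt. The programs then give the following facts.

- Nobody gets more than one round ahead of the writer.
- The reader starts each attempt at R1, and each helper starts it at H1.
- An attempt contains at most $n-2$ messages `tok`. Thus W1 and W2 produce $a^k\#$ for some $k\le n-2$.
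- In a successful attempt, all tosses precede the broadcast of `again`. All tosses of the next attempt follow it.
- The reader makes its $j$-th choice at R2 in the $j$-th round of the attempt.

Below, the values of $p$ are written modulo 2.

*Proof of (a).* The adversary delivers all messages at once, lets nobody halt, and moves the helpers along with the writer. This supplies $n-1\ge n-t$ messages `here` in each round. In every attempt, the writer first puts $a^k\#$, using $k$ helpers. Then the adversary proceeds as follows for $j=1,2,\dots$

1. The reader is at R2 in the $j$-th round of the attempt. By (1), the symbol $x_j$ has been put there.
2. The writer guesses $x_j$ and tosses. On heads, the reader answers. The records are (challenge, $j-1$, $x_j$) and (answer, $j-1$, $x_j$), and they match.
3. On tails, the writer puts $u_j$ and returns to W3. Now the reader tosses. On heads, the writer answers. The records are (answer, $j$) and (challenge, $j-1$), and they match. On tails, the adversary continues with $j+1$.

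After a match, the reader catches up through R3 and the attempt succeeds. Whatever the coins do, every process moves forever.

*Proof of (b).* Fix an attempt and number its tosses in the order in which they occur. Toss $2j-1$ is *regular* if the writer makes it with guess $x_j$. Here $x$ refers to the input chosen in this attempt, which is fixed before the writer first tosses. Toss $2j$ is *regular* if the reader makes it.

The *lucky* outcome of a toss is tails if this toss and all earlier ones in the attempt are regular. Otherwise it is heads. The lucky outcome is determined before the coin is drawn, so it occurs with conditional probability $1/2$.

We claim that an attempt with only lucky outcomes does not succeed. Success requires exactly one challenge. If all tosses are regular, there is none. Otherwise, the first irregular toss produces a challenge. A later toss by the other process would produce a second one. So for the attempt to succeed, the other process must answer, having made exactly its tosses from the regular prefix. There are three cases.

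- The regular prefix has length $2j-2$ and the reader tosses next. The records are (answer, $j-1$) and (challenge, $j-1$), which do not match.
- The regular prefix has length $2j-2$ and the writer tosses next, with $g\ne x_j$. Its earlier guesses were right, so it has put $a^k\#u_1\cdots u_{j-1}$. By (1), the records are (challenge, $j-1$, $g$) and (answer, $j-1$, $x_j$), which do not match.
- The regular prefix has length $2j-1$ and the writer tosses next. The records are (challenge, $j$, $g$) and (answer, $j-1$, $x_j$), which do not match.

This proves the claim.

Suppose that $U$ halts within $T$ steps on all inputs $k\le n-2$. As long as the outcomes are lucky, the regular prefix has length at most $2T$, and at most two tosses follow it. So, conditionally on the history up to the previous `again`, the attempt succeeds with probability at most $1-2^{-(2T+2)}$. Almost surely there are finitely many attempts. Each of them is almost surely finite, because the writer stops tossing at its first heads. Hence the execution is almost surely finite.

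*Proof of (c).* By (1), the writer makes its $j$-th regular toss in round $2j$ of the attempt or later. The reader's $j$-th regular toss comes afterwards, in round $j$. Under a $D$-bounded adversary, this requires $j\le D$. So the regular prefix has length at most $2D+1$, and the argument for (b) applies. ∎

In these instances $\mathsf{NT}$ is either 0 or 1. So no algorithm approximates $\mathsf{NT}$ with additive error below $1/2$.

## 3 Reductions

Steps 1 and 2 apply to every instance. Steps 3 and 4 continue from Step 1 and require ordered coins.

### 3.1 Reduction to Window Games

#### Step 1. Round-Local Form (RLF)

The first step makes every action read and write a single round. It adapts the received-message and process-identity abstractions of [4].

A *round system* has a finite set $Q$ of local states and a finite set $\Gamma$ of round contents, with a blank content $\gamma_0$. It also has a set of initial multisets over $Q$, each of size $n$, and a finite set of *moves* $(q,\gamma,\Delta)$. Here $\Delta$ is a rational distribution on $Q\times\Gamma\times\{0,1\}$.

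A *round state* is a pair $z=(\gamma,\mu)$ of a content and a multiset of local states. A configuration assigns a round state to each round. Initially all rounds are blank, round 0 holds an initial multiset, and the other rounds are empty.

The move $(q,\gamma,\Delta)$ is enabled in round $r$ if that round has content $\gamma$ and holds a process in state $q$. An outcome $(q',\gamma',d)$ changes the content to $\gamma'$ and puts the process in state $q'$ in round $r+d$. A *step* is a move together with its round and its outcome. We require the edges $q\to q'$ given by outcomes with $d=0$ to form an acyclic graph. Hence each round admits at most $h=n|Q|$ steps. Adversaries, tosses and $\mathsf{NT}$ are defined as before.

We associate a round system with $(\mathcal T,\nu)$.

- A content records the number of broadcasts of each type, which is at most $n|\mathcal L|$. It also records the common coin once this is drawn.
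- $Q$ consists of the locations and of *transit states* $(\ell,k)$ with $0\le k<b$.
- A rule is enabled if some vector $R$, bounded by the broadcast counts, satisfies its guard.
- A type-0 rule acts as in the template. A rule of type $k\ge1$ with resulting target $\ell$ leads to $(\ell,k-1)$ in the next round.
- From $(\ell,k)$ with $k>0$, a process moves to $(\ell,k-1)$ in the next round. From $(\ell,0)$, it moves to $\ell$ in the same round and broadcasts $\mathsf{Bcast}(\ell)$.

**Proposition 4 (Soundness and Completeness of RLF).** *For every adversary of the instance or of its round system, there is an adversary of the other that induces the same distribution on sequences of rule applications, including their rounds and outcomes. In particular, $\mathsf{NT}$ and the property of having ordered coins are preserved.*

**Proof.** From the instance to the round system, omit receipts and perform transit steps immediately. The received counts serve as $R$.

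Conversely, name the processes and omit transit steps. The instance has then broadcast at least the messages recorded in the round system. Before a process applies a rule with witness $R$, deliver messages of its current round until its count is at least $R(m)$ for each $m$ in the guard. Make no other deliveries. A count exceeds $R(m)$ only if $m$ occurred in an earlier guard of this process in this round. By Condition 3, the present guard is then monotone in $m$. So the guard holds.

In both systems, an execution is infinite iff it applies infinitely many rules. ∎

From now on we work with round systems. For a finite execution $H$, let $H_r$ be its subsequence of steps in round $r$. The next lemma is the usual commutation argument. It concerns single executions, not adversaries.

**Lemma 5.** *$H_0H_1H_2\cdots$ is an execution with the same final configuration as $H$.*

**Proof.** Suppose that a step in round $r$ is immediately followed by a step in round $r'<r$. The first does not affect round $r'$. The second affects round $r$ at most by adding a process. So the two steps can be exchanged. ∎

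#### Step 2. Window Games

The second step cuts the rounds into blocks of length $K$. A block cannot simply be started with all its processes present, because the adversary may choose the state of a late process after seeing the coins of an early one. We therefore let processes enter one at a time, subject to a reachability constraint.

The *crossing* of a finite execution at $r$ is the multiset of states in which processes have entered round $r$. At $r=0$, it is the initial multiset. Let $C$ be the set of all submultisets of crossings, over all finite executions and all $r$.

By Lemma 5, the crossings form the least set that contains the initial multisets and is closed under the following operation: from $c$, perform some steps in a single round with state $(\gamma_0,c)$, and collect the processes that leave. Hence $C$ is finite and computable. Moreover, for every $c\in C$ there is an execution $H^c$ after which some round is blank and holds at least $c$, while all later rounds are blank and empty.

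The *window game* $G_K$, for $K\ge1$, is played by Scheduler and Luck. A position consists of a multiset $c\in C$ and $K$ consecutive round states. Initially $c$ is empty and the rounds are blank and empty. At each turn, Scheduler does one of two things.

- It *admits* a state $q$ such that $c+q\in C$. This adds $q$ to $c$ and to the first round.
- It selects a move enabled in one of the $K$ rounds. Luck then selects an outcome of positive probability.

If a process leaves the last round, the game enters a final position $\top$ and Scheduler wins. If Scheduler cannot play before this happens, Luck wins. A play has at most $n$ admissions and $hK$ steps. So one of the players has a winning strategy, and we can compute which.

Let $p_{\min}$ be the least positive probability of an outcome.

**Proposition 6 (Soundness of window games).** *If Luck wins $G_K$, then for every adversary $\sigma$ and every $j\ge1$,*

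$$\Pr\nolimits_\sigma(\text{some process reaches round } jK)\le\bigl(1-p_{\min}^{hK}\bigr)^j .$$

**Proof.** Let $v(x)$ be the largest probability with which Scheduler can reach $\top$ from position $x$ when outcomes are drawn at random. Then $v(\top)=1$. An admission does not increase $v$, and a move does not increase $v$ in expectation. Random outcomes follow Luck's winning strategy throughout a play with probability at least $p_{\min}^{hK}$. So the initial position $x_0$ satisfies $v(x_0)\le1-p_{\min}^{hK}$.

For $0\le i<j$, a finite execution determines a position $x^i$. It is $\top$ if some process has reached round $(i+1)K$. Otherwise it consists of the crossing at $iK$ and the states of rounds $iK,\dots,(i+1)K-1$. Put

$$Z=\prod_{i<j}v(x^i).$$

Initially $Z\le v(x_0)^j$, since $x^0$ arises from $x_0$ by admissions and the other positions equal $x_0$.

Consider a step in block $i$. It changes $x^i$ by a move of the game, unless $x^i=\top$. For each outcome, the only other possible change is an admission in $x^{i+1}$. This admission is legal because all crossings lie in $C$, and it cannot increase $v(x^{i+1})$. Hence $Z$ is a nonnegative supermartingale, however the adversary interleaves the blocks.

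A process that reaches round $jK$ has passed through all $j$ blocks, so at that moment $Z=1$. The maximal inequality for supermartingales gives the bound. ∎

**Proposition 7 (Completeness of window games).** *If Scheduler wins $G_K$ for every $K$, then $\mathsf{NT}>0$.*

**Proof.** Let $\eta>0$ be the least, over $c\in C$, of the product of the outcome probabilities along $H^c$. It does not depend on $K$.

Fix $K$ and run a winning strategy of Scheduler against random outcomes. Every play reaches $\top$. Some $c\in C$ is the multiset of all admitted states with probability at least $1/|C|$.

Define an adversary that first tries to follow $H^c$ and stops if an outcome deviates. It then simulates the winning strategy on the $K$ rounds starting where $c$ is located. To simulate the admission of $q$, it designates an unused process of $c$ in state $q$, and it stops if there is none. Every play whose admitted multiset is $c$ is simulated to its end. So the execution has at least $K$ steps with probability at least $\eta/|C|$.

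The set of adversaries is a product of finite sets of choices, so it is compact. The condition

$$\Pr\nolimits_\sigma(\text{at least }K\text{ steps})\ge\eta/|C|$$

depends on finitely many choices, so it defines a closed subset. These subsets are nonempty and decrease with $K$. An adversary in their intersection produces an infinite execution with probability at least $\eta/|C|$. ∎

Props. 4, 6 and 7 together give the characterization.

**Theorem 8.** *An instance terminates almost surely iff Luck wins $G_K$ for some $K$. In that case, under every adversary, round $jK$ or a higher one is reached with probability at most $(1-p_{\min}^{hK})^j$.*

**Corollary 9.** *P1 is $\Sigma^0_1$-complete and P2 is $\Pi^0_2$-complete. Almost-sure termination depends only on the supports of the distributions. It implies that the expected number of rounds is bounded uniformly over all adversaries.*

**Proof.** The winner of $G_K$ is computable from $\mathcal T$, $\nu$ and $K$, and it depends only on the supports. Thus P1 has the form $\exists K$ and P2 the form $\forall\nu\,\exists K$, over a decidable predicate. Hardness is Thm. 3. The bound on the expectation follows by summing the tail bound. ∎

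Window games also fit the counter-system approach of [4]. The set $Q$ does not depend on $\nu$. For fixed $K$, a position together with $\nu$ is a vector of finitely many counters, and the moves are Presburger-definable.

A *certificate* consists of three items:

- a number $K$;
- a Presburger predicate that, for each $\nu$, defines a superset of $C$ consisting of multisets of size at most $n$ (the predicate "size at most $n$" is always allowed);
- a Presburger-definable choice of an outcome for every valuation, position and move.

Use the predicate in place of $C$, and let Luck follow the given choice. The resulting plays, over all $\nu\models\mathsf{rc}$, are the paths of a finite-counter system.

**Corollary 10.** *If this finite-counter system never reaches $\top$, then all instances of $\mathcal T$ terminate almost surely. Every single almost-surely terminating instance has a certificate with this property.*

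**Proof.** Enlarging $C$ only helps Scheduler, so Luck wins $G_K$ for every $\nu$. For a single instance, the set $C$ and a positional winning strategy are finite objects, and hence definable. ∎

### 3.2 Further Reductions for Ordered Coins

By Thm. 3, the number $K$ in Thm. 8 has no computable bound in general. We now assume that coins are ordered. Processes that fall behind then make only deterministic moves, and we can summarize them by a finite object.

#### Step 3. Focus Restriction (FR)

The *focused system* adds to each configuration a round number $f$, initially 0. It allows three kinds of actions:

- deterministic moves in rounds below $f$;
- arbitrary moves in round $f$;
- *advance*, which increments $f$ and requires round $f+1$ to be occupied.

Processes may still move arbitrarily far below the focus.

**Proposition 11 (Soundness and Completeness of FR).** *If coins are ordered, the focused system has the same value $\mathsf{NT}$ as the round system.*

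**Proof.** Erasing advances turns a focused adversary into an ordinary one. Infinite executions stay infinite, since finitely many steps allow only finitely many advances.

Conversely, we simulate an adversary $\sigma$. We maintain a history $H$ of $\sigma$ such that $f$ is the round of its last toss, or 0 if there is none. The actual configuration is the one reached by $H_0\cdots H_f$. By Lemma 5, it agrees with the final configuration of $H$ on all rounds up to $f$.

If $\sigma$ stops, we stop. Otherwise, let its next move be in round $r$.

- If $r\le f$, perform it. This is allowed: if the move is a toss, then $r=f$ because coins are ordered.
- If $r>f$ and the move is deterministic, append it to $H$ without performing it.
- If $r>f$ and the move is a toss, then for $i=f+1,\dots,r$ advance and perform $H_i$. Each advance is possible because some process has entered round $i$ in $H$. Then perform the toss.

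Lemma 5 shows that each case preserves the invariant. Every toss is performed when $\sigma$ requests it, so $H$ has the right distribution.

It remains to treat a history after which $\sigma$ continues forever without tossing. The rest of its execution is then determined, and it has finitely many steps in each round. The focused adversary performs the remaining steps in rounds up to $f$, and then the steps of the later rounds, one round at a time. Thus the focused execution is infinite iff that of $\sigma$ is. ∎

#### Step 4. Past Abstraction (PA)

The rounds below the focus affect the future only by releasing processes into round $f$. The last step records the possible releases together with their branching structure. The branching matters, because releasing one process may restrict the options for the next.

A *source* $X$ is a state of a finite acyclic transition system with labels in $Q\cup\{\tau\}$. Its *depth* is the largest number of labels from $Q$ on a path from $X$. Write $X\overset q\Rightarrow X'$ for a path labeled $\tau^*q$.

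By induction on depth, define $X\preceq Y$ to mean that every $X\overset q\Rightarrow X'$ is matched by some $Y\overset q\Rightarrow Y'$ with $X'\preceq Y'$. This is a preorder. Define also

$$\mathsf{sum}(X)=\{(q,\mathsf{sum}(X')) : X\overset q\Rightarrow X'\}.$$

If $X$ has depth at most $d$, its summary $\mathsf{sum}(X)$ lies in the finite set $\Theta_d$ given by

$$\Theta_0=\{\emptyset\},\qquad \Theta_{d+1}=2^{Q\times\Theta_d}.$$

We regard a summary $\theta$ as a source with a transition $\theta\overset q\to\theta'$ for each $(q,\theta')\in\theta$.

For a round state $z$, the source $X\triangleright z$ describes $X$ feeding into $z$. Its transitions are of two kinds.

- A transition of $X$ becomes a $\tau$-transition. If its label was $q\in Q$, it adds a process in state $q$ to $z$.
- A deterministic move in $z$ has label $\tau$ if the process stays, and label $q'$ if the process leaves in state $q'$.

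**Lemma 12.** *(i) If $X\overset\tau\to X'$, then $X'\preceq X$. (ii) $X\preceq\mathsf{sum}(X)\preceq X$. (iii) If $X\preceq Y$, then $X\triangleright z\preceq Y\triangleright z$.*

**Proof.** For (i), every path $X'\overset q\Rightarrow X''$ extends to a path $X\overset q\Rightarrow X''$. Part (ii) follows from the definitions by induction on depth.

For (iii), follow a path $X\triangleright z\overset q\Rightarrow X'\triangleright z'$, keeping the first components related by $\preceq$ and the second components equal. A $\tau$-transition of the first component needs no response, by (i). A transition of the first component with a label in $Q$ is matched using $\preceq$. A move in the second component is copied. This gives $Y\triangleright z\overset q\Rightarrow Y'\triangleright z'$ with $X'\preceq Y'$. Induction on the depth of $X\triangleright z$ completes the proof. ∎

A focused configuration with round states $z_0,z_1,\dots$ is described by a triple $(X,z,\mu)$. Here $X=(\cdots(\emptyset\triangleright z_0)\cdots)\triangleright z_{f-1}$, the round state $z$ is $z_f$, and $\mu$ is the multiset waiting in round $f+1$, which is still blank. In these terms, the actions are:

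1. take a transition of $X$, adding its label to $z$ if it lies in $Q$;
2. perform a move in $z$, adding the process to $\mu$ if it leaves;
3. if $\mu\ne\emptyset$, advance to $(X\triangleright z,(\gamma_0,\mu),\emptyset)$.

The MDP $\mathcal A(\mathcal T,\nu)$ has the same initial triples and the same actions, except that advancing leads to

$$(\mathsf{sum}(X\triangleright z),(\gamma_0,\mu),\emptyset).$$

The depth of the first component plus the number of processes in the other two never exceeds $n$. So the first component stays in $\Theta_n$, and the MDP is finite and computable.

**Proposition 13 (Soundness and Completeness of PA).** *The focused system and $\mathcal A(\mathcal T,\nu)$ have the same value $\mathsf{NT}$.*

**Proof.** An adversary of either system can be simulated in the other. When the simulated state is $(X,z,\mu)$, we maintain an actual state $(Y,z,\mu)$ with $X\preceq Y$. Actions of kind 1 are answered as in the proof of Lemma 12(iii). Actions of kind 2 are copied and have the same distribution of outcomes. Advances are copied, and they preserve the invariant by Lemma 12(ii) and (iii).

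The number of advances therefore has the same distribution in both systems. In each of them, an execution is infinite iff it advances infinitely often. ∎

The maximal probability of an infinite execution of a finite MDP is computable by linear programming [2]. Props. 4, 11 and 13 thus give the following.

**Theorem 14.** *For every instance with ordered coins, $\mathsf{NT}(\mathcal T,\nu)$ equals the maximal probability of an infinite execution of the finite MDP $\mathcal A(\mathcal T,\nu)$. It is a computable rational number. In particular, P3 is decidable.*

Thms. 3 and 14 also locate the boundary for local coins. Termination is decidable when one process tosses, and undecidable when two do.

## 4 A Matching Lower Bound for Common Coins

TOWER is the class of problems solvable in time bounded by a tower of exponentials whose height is elementary in the input size. Completeness is with respect to elementary reductions [20].

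**Theorem 15.** *P3 is TOWER-complete.*

**Proof.** The size of $\Theta_n$ is bounded by a tower of height $O(n)$ over $|Q|$. The construction and analysis of $\mathcal A(\mathcal T,\nu)$ take time elementary in $|\Theta_n|$ and the input size. This gives membership.

For hardness, let $N_0=1$ and $N_{i+1}=2^{N_i}$. We use the following corridor tiling problem. The input consists of $k\ge2$ in unary, an alphabet $A$, finite automata for languages $L_{\rm first},L_{\rm row}\subseteq A^*$, and a relation $\varrho_{\rm v}\subseteq A^2$. A *tiling* is a sequence of words in $L_{\rm row}$ of length $N_{k-1}$. Its first word must lie in $L_{\rm first}$, and consecutive words must be related by $\varrho_{\rm v}$ at every position. The question is whether an infinite tiling exists.

The standard encoding of computations by tilings [9] expresses in this way that a Turing machine runs forever in space $N_{k-1}$. So the problem is TOWER-hard. We build an instance with $k+1$ processes that terminates almost surely iff no infinite tiling exists.

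*Rows.* The only row of level 0 is the empty word. It is correct and has value 0. A row of level $i\ge1$ has the form

$$[_i\ X_0c_0\ X_1c_1\cdots X_mc_m\ ]_i .$$

Each *entry* $X_jc_j$ consists of an *index* $X_j$, which is a row of level $i-1$, and a *letter* $c_j$. The row is *correct* if $m=N_{i-1}-1$ and each $X_j$ is correct and has value $j$.

Letters of level $k$ belong to $A$. Letters of lower levels are pairs of bits. The first bits spell the row's *value*, least significant bit first. The second bits spell the value plus one, modulo $2^{m+1}$. For two correct rows of the same level, equality of values and the successor relation can thus be checked letter by letter.

*The writer.* In round 0, the processes apply a common-coin rule and take the roles of a writer and of readers $P_1,\dots,P_k$. They proceed only after receiving all $k+1$ role messages. The writer then makes repeated attempts, in each of which it writes a sequence of *main rows* of level $k$, one symbol per round. Its finite control enforces:

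- the bracket structure and the second bits of the letters;
- that the first index of each row has only zeros as its first bits;
- that a row closes exactly after the first entry whose index has only ones as its first bits;
- that the letters of the main rows respect $L_{\rm first}$ and $L_{\rm row}$.

In particular, a row of level 1 has exactly one entry.

In each round, the writer chooses its symbol and then draws the common coin, which is uniform over the *commands* `go`, `abort`, `doubt` and `select`. It broadcasts the symbol, the command, and whether the attempt succeeds in this round. After a success, every process starts a new attempt in the next round.

The command `abort` always causes success. The command `doubt` applies at the closing bracket of a row $B'$, of level $i$, that has a predecessor $B$. The predecessor is the previous index in the same enclosing row, or the previous main row. The writer then drops its current task and starts $\mathsf{Check}(i,B,B',\varrho)$. Here $\varrho$ is the letter relation for successor if the rows are indices, and $\varrho_{\rm v}$ if they are main rows.

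The task $\mathsf{Check}(i,B,B',\varrho)$ runs as follows.

1. If $i=0$, the attempt succeeds.
2. Otherwise the writer starts a fresh row of level $i$, which has no predecessor. If this row is completed, the attempt succeeds.
3. Suppose that `select` is drawn on the letter of an entry of this row, with index $X$. The writer drops the row and waits in that round for a *report* from $P_i$. The report certifies that $P_i$ has marked exactly one entry $Yc$ of $B$ and one entry $Y'c'$ of $B'$, and that $(c,c')\in\varrho$.
4. The writer spends one more round on a dummy symbol. Unless the command is `abort`, it determines $Z$: we take $Z=Y$ on `select` and $Z=Y'$ otherwise. The writer starts $\mathsf{Check}(i-1,Z,X,=)$.

Commands that do not apply are ignored. The levels of successive checks in an attempt strictly decrease, so each reader is called at most once.

*The readers.* In each round, $P_i$ waits for the messages of the writer and of $P_{i+1},\dots,P_k$. It then applies a common-coin rule, whose value is already drawn. Finally it broadcasts "marked" or "unmarked", as it chooses. An entry is marked by marking its letter.

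The writer does not store the arguments $B$ and $B'$. Their positions are determined by the symbols, the commands and the marks of $P_{i+1}$, and a finite automaton can guess and verify them. So the following is a regular property of the messages of the attempt so far: the writer is waiting for $P_i$, and the marks of $P_i$ are as required in item 3. The reader runs a deterministic automaton for this property and reports when it accepts.

Since the nesting depth and the number of nontrivial checks are at most $k$, this gives a common-coin template of elementary size. All its guards are monotone.

*Suppose that an infinite tiling exists.* The adversary writes it in the main rows and writes only correct rows elsewhere. It leaves each reader at the start of the attempt until needed. When $P_i$ is called, the adversary first brings $P_k,\dots,P_{i+1}$ up to the current round without new marks. Then $P_i$ marks, in both $B$ and $B'$, the entry whose position is the value of $X$.

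By induction over the checks, $B$ and $B'$ are always correct and related at every position. So every report can be made. After a success, the adversary brings all readers to the next attempt. Every execution is infinite.

*Suppose that no infinite tiling exists.* Let Luck choose the commands. Say that Luck *wins* if it can ensure that the attempt does not succeed and lasts a bounded number of rounds, with a bound independent of the adversary. We prove two statements by induction on $i\ge1$.

- $(A_i)$ When a row of level $i$ is started, Luck can, within boundedly many rounds, either win or force its successive indices to be correct with values $0,1,\dots,N_{i-1}-1$. It uses only `go` on the row's own brackets and letters.
- $(B_i)$ Luck wins $\mathsf{Check}(i,B,B',\varrho)$ if $B$ and $B'$ are correct and $\varrho$ fails at some position $j$.

The writer's control ensures $(A_1)$. For $(B_1)$, Luck selects the only entry, and no report can follow.

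Let $i\ge2$. For $(A_i)$, Luck applies $(A_{i-1})$ to each index, and so either wins or makes that index correct. The first index has value 0. If an index is not the successor of the previous one, Luck doubts it and wins by $(B_{i-1})$. Otherwise the values increase by one until the row closes at $N_{i-1}-1$.

For $(B_i)$, Luck applies $(A_i)$ to the fresh row and selects entry $j$, so that $X$ is correct and has value $j$. If no report comes, Luck has won. If one comes, the marked entries satisfy $\varrho$, so they are not both at position $j$. The marks are fixed before the next coin is drawn, because no reader consults a round's coin before the writer does. Luck chooses $Z$ with value different from $j$ and wins by $(B_{i-1})$.

By König's lemma, tilings have bounded length. Luck applies $(A_k)$ to each main row, doubts the first row that violates $\varrho_{\rm v}$, and wins by $(B_k)$.

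The random commands follow this strategy with probability bounded away from zero. Hence there are almost surely finitely many attempts. Each is almost surely finite because of `abort`, and no reader gets more than one round ahead of the writer. So the instance terminates almost surely. Since TOWER is closed under complement, the theorem follows. ∎

## 5 Conclusion

Whether a randomized round-based algorithm can be effectively reduced to a finite MDP depends on its coins. A reduction exists when they are tossed in the order of the rounds, as with a common coin. It does not exist in general once two processes toss locally. In both cases, window games give a sound and complete proof method for each instance.

Two questions remain. First, we have not implemented Cor. 10, and it would be useful to synthesize its certificates automatically. They cannot be complete for P2, since having a valid certificate is a $\Sigma^0_2$ property, but they may suffice for the standard consensus algorithms. Second, the templates in Thm. 3 are built for the reduction. It is open whether some natural decidable class of local-coin templates contains the algorithms of Ben-Or and Bracha.

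## A Details on Section 2

### A.1 Proof of Lemma 2

Sample all randomness in advance, hidden from the adversary. That is, draw the common coin of each round, and an outcome for each triple of a process, a round and a local rule. Each triple is used at most once. So this does not change the distribution of executions, and it lets us compare adversaries on the same sample.

Let $\sigma$ produce an infinite execution with positive probability. By countable additivity, there are a finite history $H$ and a nonempty set $J$ of processes for which the following event has positive probability: the execution extends $H$, and after $H$ only the processes in $J$ perform updates, each infinitely often.

On this event, every process in $J$ eventually passes every round. For each $j\ge1$, choose a deadline $d_j$ and require that all processes in $J$ are beyond round $j$ after $d_j$ actions. We choose $d_j$ so large that this requirement removes at most a fraction $2^{-j-1}$ of the event's probability. The event $E$ that remains has positive probability.

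To *serve* a process means to deliver all its pending messages and then perform one of its updates, if one is enabled. We define an adversary $\sigma'$ that simulates $\sigma$. It follows $\sigma$ through $H$. Afterwards, it performs the updates that $\sigma$ requests for processes in $J$, and their receipts for current or later rounds. It records all other receipts only in the simulated history.

After each simulated action beyond $H$, the adversary $\sigma'$ delivers to each process in $J$ all pending messages of the rounds that this process has passed. It also serves each process outside $J$.

The simulation is abandoned if it deviates from $H$, stops, updates a process outside $J$ after $H$, or misses a deadline. From then on, $\sigma'$ serves all processes in turn for as long as any action is enabled.

While the simulation lasts, the extra actions remove no broadcast message. They also do not change what a process in $J$ has received for its current or later rounds. So the actions of $\sigma$ that $\sigma'$ performs are enabled, and they have the same outcomes. On $E$, the simulation is never abandoned and the execution is infinite.

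Finally, $\sigma'$ is fair. If the simulation is abandoned, all processes are served in turn. If it is not, all deadlines are met. The processes in $J$ then move forever and eventually receive every message, and the other processes are served infinitely often. ∎
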